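\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Special $L$-values and Lattice Points]{The Second Moment of $\GL_3\times\GL_2$ $L$-functions at Special Points by Counting Lattice Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's mean Lindel\"of bound for $|L(1/2+it_j,\phi\times u_j)|^2$ on $T<t_j\le T+M$, in the full range $\sqrt T\le M\le T$. Here $\phi$ is a fixed Hecke--Maass cusp form for $\SL_3(\BZ)$, and the $u_j$ are the Hecke--Maass cusp forms for $\SL_2(\BZ)$. The proof rests on the Sobolev inequality, the Parseval identity, and two elementary counts of lattice points in the plane. It uses no trace formula, Vorono\"i formula, exponential sum, or stationary phase.
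\end{abstract}

\maketitle

\section{Introduction}

Fix an orthonormal basis $\{u_j\}$ of the Maass cusp forms for $\SL_2(\BZ)$, consisting of even or odd Hecke eigenforms. We write $s_j(1-s_j)$ for the Laplace eigenvalue of $u_j$, where $s_j=1/2+it_j$ and $t_j>0$, and $\lambda_j(n)$ for its (real) Hecke eigenvalues. The Fourier coefficients $\rho_j(n)$ and the harmonic weight $\omega_j$ are given by
\[
u_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx),\qquad \omega_j=\frac{|\rho_j(1)|^2}{\cosh\pi t_j}.
\]

For a fixed Hecke--Maass cusp form $\phi$ on $\GL_3$, Young \cite{You} showed that the sum of $|L(s_j,\phi\times u_j)|^2$ over $t_j\le T$ is $O(T^{2+\varepsilon})$, and Chandee and X.~Li \cite{CL} did the same on $\GL_4$. Qi \cite[Theorem 1]{Qi} then shortened Young's spectral interval to length $\sqrt T$. Our aim is a simpler proof of Qi's theorem.

\begin{thm}[Qi]\label{thm: main}
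Fix a Hecke--Maass cusp form $\phi$ for $\SL_3(\BZ)$. If $\sqrt T\le M\le T$, then
\begin{equation}\label{1eq: main}
\sum_{T<t_j\le T+M}|L(s_j,\phi\times u_j)|^2\ll_{\phi,\varepsilon}MT^{1+\varepsilon}.
\end{equation}
\end{thm}

In the same range we shall prove the slightly sharper bound
\begin{equation}\label{1eq: log}
\sum_{T<t_j\le T+M}\omega_j|L(s_j,\phi\times u_j)|^2\ll_\phi MT(\log 2T)^2.
\end{equation}
It implies \eqref{1eq: main} because $\omega_j\gg_\varepsilon t_j^{-\varepsilon}$ by \cite[Theorem 2]{Iwa}.

Large sieve inequalities for $\lambda_j(n)n^{it_j}$ go back to Deshouillers--Iwaniec \cite{DI} and Luo \cite{Luo1,Luo2}; see \cite{QQ} for recent progress. They do not suffice for Theorem \ref{thm: main}, so Young and Qi used refined versions which retain information on the coefficients. Our version takes the following form.

\begin{thm}\label{thm: sieve}
Let $1\le M\le T$ and $N>0$. For $m\ge1$ define
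\begin{equation}\label{1eq: R}
R_m(x)=\#\big\{(c,d)\in\BZ^2:\ m|c|\le N/T,\ |cx+d|\le m/M\big\},
\end{equation}
and let $F_m(x)=\sum_{n\in\BZ}a(m,n)e(nx)$ be any function in $L^2(\BR/\BZ)$. Let $w_j$ be smooth functions supported in $[1,2]$, with $|w_j^{(k)}|\le1$ for $0\le k\le3$. Then
\begin{equation}\label{1eq: sieve}
\begin{split}
\sum_{T<t_j\le T+M}\omega_j\bigg|\sum_{m,n\ge1}\frac{a(m,n)\lambda_j(n)}{(m^2n)^{s_j}}&\,w_j\Big(\frac{m^2n}{N}\Big)\bigg|^2\\
&\ll\frac{MT}{N}\sum_{m\ge1}\int_0^1|F_m(x)|^2R_m(x)\,\nd x,
\end{split}
\end{equation}
with an absolute implied constant.
\end{thm}

In the application, $F_m$ is a Fourier coefficient of $\phi$ itself, taken along the unipotent radical of a maximal parabolic subgroup. After an averaging, the right side of \eqref{1eq: sieve} is bounded by mean squares of the Fourier--Jacobi coefficients of $\phi$. On passing to the dual form, these mean squares only have their two $y$-coordinates interchanged (Lemma \ref{lem: symmetry}), and a count of lattice points then gives the required bound.

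\subsection{Comparison with the Approaches of Qi and L.~Li}

Qi derives his large sieve \cite[Theorem 2]{Qi} from the Kuznetsov formula, an analysis of its Bessel integral, and an identity of Luo for Kloosterman sums. He continues with the $\GL_3$ Vorono\"i formula, stationary phase for the Hankel transform, the evaluation of an exponential sum, and Young's hybrid large sieve.

Very recently, L.~Li \cite{Li} gave a streamlined proof, which yields the bound $T^\varepsilon(MT+T^{d/2})$ for $\phi$ on $\GL_d$ and $1\le M\le T$. For $d=3$ this is equivalent to Theorem \ref{thm: main} by positivity. He takes Qi's large sieve as input, and so keeps the first half of Qi's argument. He treats one range of the off-diagonal sum by the hybrid large sieve. In the other range he passes to Dirichlet characters, studies an auxiliary Dirichlet series, and appeals to the second moment of the twists $L(1/2+it,\phi\times\chi)$.

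We replace both halves of the argument, by \S\ref{sec: sieve} and \S\ref{sec: GL3} respectively, and use none of the tools just listed. Since Theorem \ref{thm: sieve} allows the weight to depend on $j$ and handles all $m$ at once, there is also no separation of variables, no use of the $\GL_3$ Hecke relations, and no error term. The results quoted in the proof of \eqref{1eq: log} are standard and are stated in \S\ref{sec: prelim}. They are the Kirillov model on $\GL_2$, the Fourier--Whittaker expansion of $\phi$ with the usual bounds for its ingredients, and the approximate functional equation.

\subsection{Remarks}

The shape of Theorem \ref{thm: sieve} comes from \cite[Theorem 2]{Qi}: after a change of variable, Qi's majorant is essentially the term $m=1$ on the right of \eqref{1eq: sieve}. Our proof is modelled on Gallagher's proof \cite{Gal} of the classical large sieve. Bounding a period by thickening the cycle and applying a Sobolev inequality is a method of Bernstein and Reznikov \cite{BR,Rez}; a variant of their technique was applied to $\GL_3\times\GL_2$ periods in an early version of \cite{FS}. The use of the Kirillov model to produce a prescribed weight follows Motohashi \cite{Mot}, Venkatesh \cite{Ven}, and Blomer--Harcos \cite{BH}. The comparison of the Fourier expansions of $\phi$ and its dual on the Heisenberg group underlies the functional equation in \cite{JPSS} and the Vorono\"i formula in \cite{MS}. We need from it only an equality of $L^2$-norms, which is proved below in a few lines.

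Unlike \cite{Li}, this paper treats only $\GL_3$. Like \cite{Qi,Li}, it does not give the mean Lindel\"of bound for $M=T^{1/2-\delta}$.

\subsection*{Notation}

We put $e(x)=\exp(2\pi ix)$, and $x\sim X$ means $X<x\le2X$. Outside \S\ref{sec: sieve}, implied constants may depend on $\phi$. The letters $\xi,\eta$ denote row vectors in $\BR^2$, with Euclidean length $|\xi|$, and $[\xi,\eta]$ is the determinant of the matrix with rows $\xi,\eta$.

\section{Preliminaries}\label{sec: prelim}

\subsection{Unfolding and Lattice Points}

Let $\Gamma=\SL_2(\BZ)$, $G=\SL_2(\BR)$, and $G^+=\GL_2^+(\BR)$. Put
\[
\sn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\sa(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\bar\sn(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},
\]
and $\Gamma_\infty=\sn(\BZ)$. We regard $u_j$ as a function on $\Gamma\backslash G$ and normalize the Haar measure $\nd g$ so that $\|u_j\|=1$. In the coordinates $g=\sn(x)\sa(y)\bar\sn(u)$, it is a constant multiple of $y^{-2}\nd x\,\nd y\,\nd u$. On $G^+$ we use
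\begin{equation}\label{2eq: h}
h=y_1\begin{pmatrix}y_2&x_2\\0&1\end{pmatrix}k,\qquad \nd h=\frac{\nd x_2\,\nd y_1\,\nd y_2}{y_1y_2^2}\,\nd k,
\end{equation}
where $y_1,y_2>0$ and $\nd k$ is the Haar probability measure on $\mathrm{SO}_2$. Note that $\det h=y_1^2y_2$ and $|(0,1)h|=y_1$.

The vectors $\xi\in\BZ^2$ with $\gcd(\xi)=m$ form the $\Gamma$-orbit of $(0,m)$, whose stabilizer is $\Gamma_\infty$. Hence, if $f\ge0$ and $f(\xi\gamma,g)=f(\xi,\gamma g)$ for all $\gamma\in\Gamma$, then
\begin{equation}\label{2eq: unfold}
\int_{\Gamma\backslash G}\ \sum_{\gcd(\xi)=m}f(\xi,g)\,\nd g=\int_{\Gamma_\infty\backslash G}f((0,m),g)\,\nd g\qquad(m\ge1).
\end{equation}
The same holds with $G^+$ in place of $G$. We call $\xi$ primitive if $\gcd(\xi)=1$.

\begin{lem}\label{lem: count}
A bounded convex set $\mathcal K\subset\BR^2$ with $\mathcal K=-\mathcal K$ contains at most $2+2\,\mathrm{area}(\mathcal K)$ primitive vectors.
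\end{lem}

\begin{proof}
Suppose there are more than two, and order them cyclically by argument. By symmetry, the angle from each one to the next lies strictly between $0$ and $\pi$. Thus each consecutive pair spans with the origin a triangle of area at least $1/2$. These triangles lie in $\mathcal K$ and have disjoint interiors.
\end{proof}

\subsection{The Kirillov Model}

We quote the following facts from \cite[\S\S4.1--4.4, 6.2]{CPS}; they are summarized in \cite[\S2.1 and the beginning of \S4]{BH}. The forms $u_j$ generate mutually orthogonal irreducible subspaces $\pi_j$ of $L^2(\Gamma\backslash G)=L^2(\mathrm{PGL}_2(\BZ)\backslash\mathrm{PGL}_2(\BR))$. To each smooth vector $\psi\in\pi_j$ is attached a smooth function $f_\psi$ on $\BR^\times$ such that
\begin{gather}
\psi(\sn(x)\sa(y))=\sum_{n\ne0}\frac{\lambda_j(|n|)}{\sqrt{|n|}}f_\psi(ny)e(nx),\label{2eq: Kirillov}\\
\|\psi\|^2=\frac4{\pi\omega_j}\int_{\BR^\times}|f_\psi(y)|^2\frac{\nd y}{|y|},\label{2eq: norm}
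\end{gather}
and every function in $C_c^\infty(\BR^\times)$ occurs as some $f_\psi$. The constant in \eqref{2eq: norm} is found by taking $\psi=u_j$, since $\int_0^\infty K_{it}(y)^2\nd y=\pi^2/(4\cosh\pi t)$.

Let $\sH$, $\sE_+$, $\sE_-$ be the derivatives at $r=0$ of right translation by $\sa(e^r)$, $\sn(r)$, $\bar\sn(r)$. By \eqref{2eq: Kirillov}, $\sH$ acts on $f_\psi$ as $\vartheta=y\,\nd/\nd y$, and $\sE_+$ acts as multiplication by $2\pi iy$. The Casimir operator $\sH^2-\sH+\sE_+\sE_-$ acts on $u_j$ as $y^2(\partial_x^2+\partial_y^2)$, and hence on all of $\pi_j$ as the scalar $-s_j(1-s_j)$. Therefore
\begin{equation}\label{2eq: Lie}
f_{\sH\psi}=\vartheta f_\psi,\qquad f_{\sE_-\psi}=\frac{i}{2\pi y}(\vartheta-s_j)(\vartheta-1+s_j)f_\psi.
\end{equation}

\subsection{Maass Forms for $\SL_3(\BZ)$}

Our conventions are those of \cite[Chapter 6]{Gol}. The form $\phi$ is a function on $\GL_3(\BR)$, left invariant under $\SL_3(\BZ)$ and right invariant under $\mathrm O_3\cdot\BR^\times$. We write $\phi(x_1,x_2,x_3;y_1,y_2)$ for its value at
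\begin{equation}\label{2eq: z}
z=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix}\begin{pmatrix}y_1y_2&&\\&y_1&\\&&1\end{pmatrix}.
\end{equation}
The dual form $\widetilde\phi(z)=\phi({}^tz^{-1})$ is again a Hecke--Maass cusp form.

For $\xi\in\BZ^2$ and $h\in G^+$, define
\[
\phi_\xi(h)=\int_{(\BR/\BZ)^2}\phi\begin{pmatrix}h&\boldsymbol x\\0&1\end{pmatrix}e(-\xi\boldsymbol x)\,\nd\boldsymbol x,\qquad \boldsymbol x=\begin{pmatrix}x_3\\x_1\end{pmatrix}.
\]
For $h$ as in \eqref{2eq: h} with $k=1$, the matrix in the integrand is \eqref{2eq: z}. The substitution $\boldsymbol x\to\gamma\boldsymbol x$ shows that
\begin{equation}\label{2eq: equivariance}
\phi_\xi(\gamma hk)=\phi_{\xi\gamma}(h)\qquad(\gamma\in\Gamma,\ k\in\mathrm{SO}_2).
\end{equation}
By cuspidality $\phi_{(0,0)}=0$. For $m\ge1$, the Fourier--Whittaker expansion \cite[\S6.2]{Gol} gives
\begin{equation}\label{2eq: Fourier}
\phi_{(0,m)}(h)=\sum_{n\ne0}\frac{A(m,|n|)}{m|n|}W(my_1,|n|y_2)e(nx_2).
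\end{equation}
Here $A(1,1)=1$, and the Whittaker function $W$ is smooth and not identically zero. Rankin--Selberg theory \cite[\S12.1]{Gol} gives
\begin{equation}\label{2eq: RS}
\sum_{m^2n\le X}|A(m,n)|^2\ll X.
\end{equation}

Let $\mu_1,\mu_2,\mu_3$ be the Langlands parameters of $\phi$ and $\theta=\max|\mathrm{Re}\,\mu_l|$. It is known that $\theta<1/2$ (see for example \cite[Theorem 1.2]{LRS}). By Bump's formula (\cite[Chapter X]{Bum}, \cite[\S6.1]{Gol}), $W(y_1,y_2)$ is a constant multiple of the absolutely convergent integral
\[
y_1y_2\int_{(\sigma_1)}\int_{(\sigma_2)}\frac{\prod_{l=1}^3\Gamma\big(\frac{v_1-\mu_l}2\big)\Gamma\big(\frac{v_2+\mu_l}2\big)}{\Gamma\big(\frac{v_1+v_2}2\big)}(\pi y_1)^{-v_1}(\pi y_2)^{-v_2}\,\nd v_2\,\nd v_1,
\]
for any $\sigma_1,\sigma_2>\theta$. Thus $W(y_1,y_2)\ll y_1^{1-\sigma_1}y_2^{1-\sigma_2}$. Taking $\theta<\sigma_i<1/2$ when $y_i\le1$ and $\sigma_i=2$ when $y_i>1$, we get
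\begin{equation}\label{2eq: W}
\int_0^\infty\!\!\int_0^\infty|W(y_1,y_2)|^2\Big(1+\frac1{y_1}\Big)\frac{\nd y_1\,\nd y_2}{y_1y_2^2}<\infty.
\end{equation}

\subsection{The Approximate Functional Equation}

The Rankin--Selberg $L$-function
\[
L(s,\phi\times u_j)=\sum_{m,n\ge1}\frac{A(m,n)\lambda_j(n)}{(m^2n)^s}
\]
is entire and satisfies the usual functional equation, with conductor $1$ and gamma factor
\[
\gamma_j(s)=\pi^{-3s}\prod_\pm\prod_{l=1}^3\Gamma\Big(\frac{s+\delta_j\pm it_j+\mu_l}2\Big),
\]
where $\delta_j\in\{0,1\}$ is the parity of $u_j$. On the critical line, the two sums in the approximate functional equation \cite[Theorem 5.3]{IK} are complex conjugates up to a factor of modulus $1$. Hence
\begin{equation}\label{2eq: AFE}
|L(s_j,\phi\times u_j)|\le2\bigg|\sum_{m,n\ge1}\frac{A(m,n)\lambda_j(n)}{(m^2n)^{s_j}}V_j(m^2n)\bigg|,
\end{equation}
where
\[
V_j(y)=\frac1{2\pi i}\int_{(3)}\frac{\gamma_j(s_j+v)}{\gamma_j(s_j)}\exp(v^2)y^{-v}\frac{\nd v}v.
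\]
Let $T\ge1$ and $t_j\sim T$. Only three of the six factors of $\gamma_j(s_j+v)$ involve $t_j$. So in the strip $(\theta-1/2)/2\le\mathrm{Re}\,v\le3$ the quotient above is holomorphic and, by Stirling's formula, is $\ll T^{3\mathrm{Re}(v)/2}\exp(O(|v|))$. Moving the contour to the left edge of the strip or to $\mathrm{Re}\,v=1$, as in \cite[Proposition 5.4]{IK}, we obtain
\begin{equation}\label{2eq: V}
y^kV_j^{(k)}(y)\ll_k\min\{1,T^{3/2}/y\}\qquad(k\ge0).
\end{equation}

\section{The Weighted Large Sieve: Proof of Theorem \ref{thm: sieve}}\label{sec: sieve}

Let $S_j$ be the sum over $m,n$ in \eqref{1eq: sieve}, and let $S=\sum_j\omega_j|S_j|^2$ be the left side. In this section $j$ runs over the indices with $T<t_j\le T+M$.

\subsection{Choice of the Test Vector}

For smooth $w$ supported in $[1,2]$, let $\psi_j[w]\in\pi_j$ be the smooth vector whose Kirillov function is $y^{-it_j}w(y/N)$ for $y>0$ and zero for $y<0$. By \eqref{2eq: Kirillov},
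\[
\psi_j[w](\sn(x)\sa(m^2))=m\sum_{n\ge1}\frac{\lambda_j(n)}{(m^2n)^{s_j}}w\Big(\frac{m^2n}N\Big)e(nx).
\]
Thus, with $\Psi=\sum_j\omega_j\overline{S_j}\,\psi_j[w_j]$, we have
\begin{equation}\label{3eq: S}
S=\sum_{m\ge1}\frac1m\int_0^1F_m(-x)\Psi(\sn(x)\sa(m^2))\,\nd x.
\end{equation}
Note that $R_m(-x)=R_m(x)\ge1$. By \eqref{3eq: S} and the Cauchy--Schwarz inequality, Theorem \ref{thm: sieve} will follow from
\begin{equation}\label{3eq: goal}
\sum_{m\ge1}\int_0^1\frac{|\Psi(\sn(x)\sa(m^2))|^2}{m^2R_m(x)}\,\nd x\ll\frac{MT}NS.
\end{equation}

Put $\sX=(\sH+iT)/M$ and $\sY=(N/T)\sE_-$. By \eqref{2eq: Lie},
\begin{align*}
\sX\psi_j[w]&=\psi_j\Big[\frac{\vartheta+i(T-t_j)}Mw\Big],\\
\sY\psi_j[w]&=\psi_j\Big[\frac i{2\pi Ty}\Big(\vartheta-\frac12-2it_j\Big)\Big(\vartheta-\frac12\Big)w\Big].
\end{align*}
Both differential operators on the right have bounded coefficients on $[1,2]$. This is where the special point matters: the twist $y^{-it_j}$ has cancelled the term $t_j^2$ in \eqref{2eq: Lie}. Define
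\[
\Phi=|\Psi|^2+|\sX\Psi|^2+|\sY\Psi|^2+|\sY\sX\Psi|^2.
\]
At most three derivatives of $w_j$ occur here, so \eqref{2eq: norm} and the orthogonality of the $\pi_j$ give
\begin{equation}\label{3eq: Phi}
\int_{\Gamma\backslash G}\Phi(g)\,\nd g\ll\sum_j\omega_j^2|S_j|^2\cdot\frac1{\omega_j}=S.
\end{equation}

\subsection{Application of the Sobolev Inequality}

Any $f\in C^1[0,\ell]$ satisfies $|f(0)|\le\int_0^\ell(|f|/\ell+|f'|)$, and hence
\[
|f(0)|^2\le\frac2\ell\int_0^\ell\big(|f|^2+|\ell f'|^2\big).
\]
Apply this first to $r\mapsto e^{iTr}\Psi(g\,\sa(e^r))$ with $\ell=1/M$. Then apply it to $\Psi$ and $\sX\Psi$ along $u\mapsto g\,\sa(e^r)\bar\sn(u)$ with $\ell=N/T$. For $g=\sn(x)\sa(m^2)$ the result is
\begin{equation}\label{3eq: Sobolev}
|\Psi(\sn(x)\sa(m^2))|^2\le\frac{4MT}N\int_0^{1/M}\!\!\int_0^{N/T}\Phi\big(\sn(x)\sa(m^2e^r)\bar\sn(u)\big)\,\nd u\,\nd r.
\end{equation}

\subsection{Counting the Overlaps}

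Let
\[
B=\big\{e^{-r/2}(u,1):\ 0\le r\le1/M,\ 0\le u\le N/T\big\},
\]
and let $\nu(g)$ be the number of $\xi\in\BZ^2$ with $\xi g\in B$. The function $\nu$ is left $\Gamma$-invariant. For the points $g=\sn(x)\sa(m^2e^r)\bar\sn(u)$ occurring in \eqref{3eq: Sobolev}, we have $(0,m)g=e^{-r/2}(u,1)\in B$, and we claim that
\begin{equation}\label{3eq: overlap}
\nu(g)\le R_m(x).
\end{equation}
Indeed, suppose $(c,d)g=e^{-r'/2}(u',1)\in B$. Multiplying on the right by $\bar\sn(-u)$ gives
\[
\big(cme^{r/2},\ (cx+d)e^{-r/2}/m\big)=e^{-r'/2}(u'-u,1).
\]
Hence $m|c|\le N/T$ and $|cx+d-m|=m|e^{(r-r')/2}-1|\le m/M$. So $(c,d-m)$ is counted in \eqref{1eq: R}, which proves \eqref{3eq: overlap}.

At these points $\nd g$ is a constant multiple of $m^{-2}e^{-r}\nd x\,\nd r\,\nd u$, with $0\le r\le1$. By \eqref{3eq: Sobolev}, \eqref{3eq: overlap}, and \eqref{2eq: unfold}, the left side of \eqref{3eq: goal} is therefore
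\[
\ll\frac{MT}N\sum_{m\ge1}\ \int\limits_{\substack{\Gamma_\infty\backslash G\\(0,m)g\in B}}\frac{\Phi(g)}{\nu(g)}\,\nd g
=\frac{MT}N\int_{\Gamma\backslash G}\sum_{\substack{\xi\in\BZ^2\\ \xi g\in B}}\frac{\Phi(g)}{\nu(g)}\,\nd g
\le\frac{MT}N\int_{\Gamma\backslash G}\Phi(g)\,\nd g.
\]
Together with \eqref{3eq: Phi}, this proves \eqref{3eq: goal} and Theorem \ref{thm: sieve}. \qed

\section{Mean Squares of the Fourier Coefficients of $\phi$}\label{sec: GL3}

For $D>0$ let $\Omega_D=\{h\in\Gamma\backslash G^+:\det h\sim D\}$. For $C,Y>0$ define
\begin{equation}\label{4eq: I}
I(C,D,Y)=\int_{\Omega_D}\ \sum_{\substack{\xi,\eta\in\BZ^2\\|\eta h|\le Y,\ |[\xi,\eta]|\le C}}|\phi_\xi(h)|^2\,\nd h.
\end{equation}
The integrand is $\Gamma$-invariant by \eqref{2eq: equivariance}. In this section we estimate $I(C,D,Y)$ by unfolding the sum over $\eta$. In \S\ref{sec: proof} we relate it to Theorem \ref{thm: sieve} by unfolding the sum over $\xi$.

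\subsection{Application of the Rankin--Selberg Estimate}

\begin{lem}\label{lem: RS}
Uniformly in $D>0$, we have
\[
\int_{\Omega_D}\sum_{\xi\ne0}|\phi_\xi(h)|^2\Big(1+\frac1{|\xi h|}\Big)\nd h\ll1.
\]
\end{lem}

\begin{proof}
By \eqref{2eq: unfold}, \eqref{2eq: Fourier}, and the Parseval identity in $x_2$, the integral equals
\[
2\sum_{m,n\ge1}\frac{|A(m,n)|^2}{m^2n^2}\iint_{y_1^2y_2\sim D}|W(my_1,ny_2)|^2\Big(1+\frac1{my_1}\Big)\frac{\nd y_1\,\nd y_2}{y_1y_2^2}.
\]
The substitution $(y_1,y_2)\to(y_1/m,y_2/n)$ turns this into
\[
2\iint|W(y_1,y_2)|^2\Big(1+\frac1{y_1}\Big)\bigg(\sum_{X/2\le m^2n<X}\frac{|A(m,n)|^2}{m^2n}\bigg)\frac{\nd y_1\,\nd y_2}{y_1y_2^2},
\]
where $X=y_1^2y_2/D$. Now use \eqref{2eq: RS} and \eqref{2eq: W}.
\end{proof}

\subsection{Fourier--Jacobi Coefficients}

These are the Fourier coefficients of $\phi$ in the variable $x_3$ alone. Define
\[
J_\phi(y_1,y_2;C)=\sum_{|c|\le C}\int_0^1\!\!\int_0^1\bigg|\int_0^1\phi(x_1,x_2,x_3;y_1,y_2)e(-cx_3)\,\nd x_3\bigg|^2\nd x_1\,\nd x_2.
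\]
With $h$ as in \eqref{2eq: h}, the Parseval identity in $x_1$ gives
\begin{equation}\label{4eq: J}
J_\phi(y_1,y_2;C)=\int_0^1\sum_{|c|\le C}\sum_{d\in\BZ}|\phi_{(c,d)}(h)|^2\,\nd x_2.
\end{equation}
Note that $c=[\xi,(0,1)]$ for $\xi=(c,d)$.

\begin{lem}\label{lem: symmetry}
We have $J_{\widetilde\phi}(y_1,y_2;C)=J_\phi(y_2,y_1;C)$.
\end{lem}

\begin{proof}
The anti-diagonal matrix with entries $1,-1,1$ lies in $\SL_3(\BZ)\cap\mathrm O_3$. Conjugating ${}^tz^{-1}$ by it, with $z$ as in \eqref{2eq: z}, we find
\[
\widetilde\phi(x_1,x_2,x_3;y_1,y_2)=\phi(x_2,x_1,x_1x_2-x_3;y_2,y_1).
\]
In the inner integral defining $J_{\widetilde\phi}$, substitute $x_3\to x_1x_2-x_3$. This changes $c$ into $-c$ and produces the factor $e(-cx_1x_2)$, which has modulus $1$.
\end{proof}

\begin{lem}\label{lem: J}
For all $C,Y_1,Y_2>0$, we have
\begin{equation}\label{4eq: bound J}
\iint_{y_1\sim Y_1,\ y_2\sim Y_2}J_\phi(y_1,y_2;C)\frac{\nd y_1\,\nd y_2}{y_1y_2}\ll\min\{Y_1,Y_2\}+CY_1Y_2.
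\end{equation}
\end{lem}

\begin{proof}
It is enough to prove the bound $Y_2+CY_1Y_2$ for every Hecke--Maass cusp form. Applied to $\widetilde\phi$, it then gives the bound $Y_1+CY_1Y_2$ for $\phi$, by Lemma \ref{lem: symmetry}.

Put $D=Y_1^2Y_2$ and $\Omega=\Omega_D\cup\Omega_{2D}\cup\Omega_{4D}$. In the range of integration we have $1/y_2\le2Y_2/y_2^2$, $|(0,1)h|\le2Y_1$, and $D<\det h\le8D$. By \eqref{4eq: J} and the case $m=1$ of \eqref{2eq: unfold}, the left side of \eqref{4eq: bound J} is at most
\begin{equation}\label{4eq: folded}
2Y_2\int_\Omega\ \sum_{\substack{\eta\text{ primitive}\\|\eta h|\le2Y_1}}\ \sum_{\substack{\xi\ne0\\|[\xi,\eta]|\le C}}|\phi_\xi(h)|^2\,\nd h.
\end{equation}
Fix $h$ and $\xi\ne0$, and consider the symmetric convex set
\[
\mathcal K=\big\{\eta\in\BR^2:\ |\eta h|\le2Y_1,\ |[\xi,\eta]|\le C\big\}.
\]
As $[\xi h,\eta h]=[\xi,\eta]\det h$, the set $\mathcal Kh$ lies in a rectangle with sides $4Y_1$ and $2C\det h/|\xi h|$. So $\mathcal K$ has area at most $8CY_1/|\xi h|$. By Lemma \ref{lem: count}, the expression \eqref{4eq: folded} is
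\[
\ll Y_2\int_\Omega\sum_{\xi\ne0}|\phi_\xi(h)|^2\Big(1+\frac{CY_1}{|\xi h|}\Big)\nd h,
\]
which is $O(Y_2+CY_1Y_2)$ by Lemma \ref{lem: RS}.
\end{proof}

\subsection{Estimation of $I(C,D,Y)$}

\begin{lem}\label{lem: I}
For all $C,D,Y>0$, we have $I(C,D,Y)\ll1+CY+Y^3/D$.
\end{lem}

\begin{proof}
The terms with $\eta=0$ in \eqref{4eq: I} contribute $O(1)$ by Lemma \ref{lem: RS}. By \eqref{2eq: unfold} and \eqref{4eq: J}, the terms with $\gcd(\eta)=q\ge1$ contribute
\[
\iint_{y_1\le Y/q,\ y_1^2y_2\sim D}J_\phi(y_1,y_2;C/q)\frac{\nd y_1\,\nd y_2}{y_1y_2^2}.
\]
Cover the domain by the boxes $y_1\sim Y_1$, $y_2\sim Y_2$, where $Y_1=Y/(2^kq)$ with $k\ge1$, and $Y_1^2Y_2\in\{D/4,D/2,D\}$. By Lemma \ref{lem: J}, each box contributes
\[
\ll\frac1{Y_2}\Big(Y_1+\frac{CY_1Y_2}q\Big)\ll\frac{Y^3}{8^kq^3D}+\frac{CY}{2^kq^2}.
\]
Summing over $k$ and $q$ completes the proof.
\end{proof}

\section{Mean Lindel\"of Bound: Proof of Theorem \ref{thm: main}}\label{sec: proof}

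Since $W$ is continuous and not identically zero, we may fix $b_1,b_2>0$ and $1<\kappa\le2^{1/3}$, depending only on $\phi$, such that $W$ has no zero on $[b_1,\kappa b_1]\times[b_2,\kappa^2b_2]$.

\subsection{Application of Theorem \ref{thm: sieve}}

\begin{lem}\label{lem: dyadic}
Let $1\le M\le T$ and $N>0$. Let $w_j$ be smooth functions supported in $[1,\kappa]$, with $|w_j^{(k)}|\le1$ for $0\le k\le3$. Then
\[
\sum_{T<t_j\le T+M}\omega_j\bigg|\sum_{m,n\ge1}\frac{A(m,n)\lambda_j(n)}{(m^2n)^{s_j}}w_j\Big(\frac{m^2n}N\Big)\bigg|^2\ll MT+N+\frac{NT}{M^2}.
\]
\end{lem}

\begin{proof}
Call the left side $S(N)$. Let $p_1\in(b_1,\kappa b_1]$ and $p_2\in(b_2,\kappa b_2]$ be parameters. For each $m\ge1$ put
\[
y_1=\frac{p_1}m,\qquad y_2=\frac{p_2m^2}N,\qquad h=y_1\begin{pmatrix}y_2&x\\0&1\end{pmatrix},\qquad F_m(x)=\frac Nm\phi_{(0,m)}(h).
\]
By \eqref{2eq: Fourier}, the Fourier coefficients of $F_m$ with $n\ge1$ are
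\[
a(m,n)=A(m,n)U(m^2n/N),\qquad U(y)=W(p_1,p_2y)/y.
\]
By the choice of $b_1,b_2,\kappa$, the functions $w_j/U$ and their first three derivatives are bounded uniformly in $j,p_1,p_2$. We apply Theorem \ref{thm: sieve} with a fixed multiple of $w_j/U$ as the weight. Since $N/m^2=p_2/y_2$, we get
\begin{equation}\label{5eq: S(N)}
S(N)\ll MT\sum_{m\ge1}\int_0^1|\phi_{(0,m)}(h)|^2R_m(x)\frac{\nd x}{y_2}.
\end{equation}

Set
\[
C=\frac NT,\qquad D=\frac{b_1^2b_2}N,\qquad Y=\frac{2b_1(1+2b_2)}M.
\]
Then $\det h=p_1^2p_2/N\sim D$. Every $\eta=(c,d)$ counted by $R_m(x)$ satisfies $|[(0,m),\eta]|=m|c|\le C$ and
\[
|\eta h|\le|c|y_1y_2+|cx+d|y_1\le\frac{p_1p_2}T+\frac{p_1}M\le Y.
\]
Now integrate \eqref{5eq: S(N)} over $p_1,p_2$ against $\nd p_1\nd p_2/(p_1p_2)$. The left side does not depend on $p_1,p_2$. In the $m$-th term on the right, this measure equals $\nd y_1\nd y_2/(y_1y_2)$, and together with $\nd x/y_2$ it forms the Haar measure in \eqref{2eq: h}. Therefore
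\[
S(N)\ll MT\sum_{m\ge1}\ \int\limits_{\substack{\Gamma_\infty\backslash G^+\\ \det h\sim D}}\ \sum_{\substack{\eta\in\BZ^2,\ |\eta h|\le Y\\|[(0,m),\eta]|\le C}}|\phi_{(0,m)}(h)|^2\,\nd h.
\]
By \eqref{2eq: unfold}, the right side equals $MT\cdot I(C,D,Y)$. Lemma \ref{lem: I} now gives
\[
S(N)\ll MT\Big(1+\frac N{MT}+\frac N{M^3}\Big),
\]
which is the assertion.
\end{proof}

\subsection{Final Estimation}

Let $\sqrt T\le M\le T$, so that the bound in Lemma \ref{lem: dyadic} is $O(MT+N)$. Fix a smooth function $w$ supported in $[1,\kappa]$ such that $\sum_Nw(y/N)=1$ for $y\ge1$, where $N$ runs over $\kappa^{k/2}$ for integers $k\ge-1$. Insert this partition of unity into \eqref{2eq: AFE}. The piece indexed by $N$ has weight $w(y)V_j(Ny)$. By \eqref{2eq: V}, this weight and its first three derivatives are $O(\min\{1,T^{3/2}/N\})$. The Minkowski inequality and Lemma \ref{lem: dyadic} yield
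\begin{align*}
\bigg(\sum_{T<t_j\le T+M}\omega_j|L(s_j,\phi\times u_j)|^2\bigg)^{1/2}&\ll\sum_N\min\Big\{1,\frac{T^{3/2}}N\Big\}\big(\sqrt{MT}+\sqrt N\big)\\
&\ll\sqrt{MT}\log2T+T^{3/4}.
\end{align*}
As $T^{3/2}\le MT$, this proves \eqref{1eq: log}, and with it Theorem \ref{thm: main}. \qed

\begin{thebibliography}{JPSS}

\bibitem[BH]{BH}
V.~Blomer and G.~Harcos.
\newblock The spectral decomposition of shifted convolution sums.
\newblock {\em Duke Math. J.}, 144(2):321--339, 2008.

\bibitem[BR]{BR}
J.~Bernstein and A.~Reznikov.
\newblock Sobolev norms of automorphic functionals.
\newblock {\em Int. Math. Res. Not.}, (40):2155--2174, 2002.

\bibitem[Bum]{Bum}
D.~Bump.
\newblock {\em Automorphic Forms on $\GL(3,\BR)$}, Lecture Notes in Mathematics, Vol.~1083.
\newblock Springer-Verlag, Berlin, 1984.

\bibitem[CL]{CL}
V.~Chandee and X.~Li.
\newblock The second moment of $GL(4)\times GL(2)$ $L$-functions at special points.
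\newblock {\em Adv. Math.}, 365:107060, 2020.

\bibitem[CPS]{CPS}
J.~W. Cogdell and I.~Piatetski-Shapiro.
\newblock {\em The Arithmetic and Spectral Analysis of Poincar\'e Series}, Perspectives in Mathematics, Vol.~13.
\newblock Academic Press, Boston, 1990.

\bibitem[DI]{DI}
J.-M. Deshouillers and H.~Iwaniec.
\newblock The nonvanishing of Rankin--Selberg zeta-functions at special points.
\newblock {\em The Selberg Trace Formula and Related Topics}, Contemp. Math., Vol.~53, 51--95. Amer. Math. Soc., Providence, 1986.

\bibitem[FS]{FS}
J.~Frahm and F.~Su.
\newblock Rankin--Selberg periods for spherical principal series.
\newblock arXiv:1706.05167. Earlier title: The second moment of period integrals and Rankin--Selberg $L$-functions for $GL(3)\times GL(2)$.

\bibitem[Gal]{Gal}
P.~X. Gallagher.
\newblock The large sieve.
\newblock {\em Mathematika}, 14:14--20, 1967.

\bibitem[Gol]{Gol}
D.~Goldfeld.
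\newblock {\em Automorphic Forms and $L$-Functions for the Group $\GL(n,\BR)$}, Cambridge Studies in Advanced Mathematics, Vol.~99.
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem[IK]{IK}
H.~Iwaniec and E.~Kowalski.
\newblock {\em Analytic Number Theory}, Colloquium Publications, Vol.~53.
\newblock Amer. Math. Soc., Providence, 2004.

\bibitem[Iwa]{Iwa}
H.~Iwaniec.
\newblock Small eigenvalues of Laplacian for $\Gamma_0(N)$.
\newblock {\em Acta Arith.}, 56(1):65--82, 1990.

\bibitem[JPSS]{JPSS}
H.~Jacquet, I.~Piatetski-Shapiro, and J.~Shalika.
\newblock Automorphic forms on $\GL(3)$. I, II.
\newblock {\em Ann. of Math. (2)}, 109:169--258, 1979.

\bibitem[Li]{Li}
L.~Li.
\newblock The second moment of Rankin--Selberg $L$-functions at special points.
\newblock arXiv:2612.44767.

\bibitem[LRS]{LRS}
W.~Luo, Z.~Rudnick, and P.~Sarnak.
\newblock On Selberg's eigenvalue conjecture.
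\newblock {\em Geom. Funct. Anal.}, 5(2):387--401, 1995.

\bibitem[Luo1]{Luo1}
W.~Luo.
\newblock The spectral mean value for linear forms in twisted coefficients of cusp forms.
\newblock {\em Acta Arith.}, 70(4):377--391, 1995.

\bibitem[Luo2]{Luo2}
W.~Luo.
\newblock Spectral mean-value of automorphic $L$-functions at special points.
\newblock {\em Analytic Number Theory, Vol.~2}, Progr. Math., Vol.~139, 621--632. Birkh\"auser, Boston, 1996.

\bibitem[Mot]{Mot}
Y.~Motohashi.
\newblock A note on the mean value of the zeta and $L$-functions. XIV.
\newblock {\em Proc. Japan Acad. Ser. A Math. Sci.}, 80:28--33, 2004.

\bibitem[MS]{MS}
S.~D. Miller and W.~Schmid.
\newblock Automorphic distributions, $L$-functions, and Voronoi summation for $\GL(3)$.
\newblock {\em Ann. of Math. (2)}, 164(2):423--488, 2006.

\bibitem[Qi]{Qi}
Z.~Qi.
\newblock The second moment of $\GL_3\times\GL_2$ $L$-functions at special points.
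\newblock arXiv:2510.11191.

\bibitem[QQ]{QQ}
Z.~Qi and R.~Qiao.
\newblock Luo's spectral large sieve inequality on short intervals.
\newblock arXiv:2608.29558.

\bibitem[Rez]{Rez}
A.~Reznikov.
\newblock Rankin--Selberg without unfolding and bounds for spherical Fourier coefficients of Maass forms.
\newblock {\em J. Amer. Math. Soc.}, 21(2):439--477, 2008.

\bibitem[Ven]{Ven}
A.~Venkatesh.
\newblock Sparse equidistribution problems, period bounds and subconvexity.
\newblock {\em Ann. of Math. (2)}, 172(2):989--1094, 2010.

\bibitem[You]{You}
M.~P. Young.
\newblock The second moment of $GL(3)\times GL(2)$ $L$-functions at special points.
\newblock {\em Math. Ann.}, 356(3):1005--1028, 2013.

\end{thebibliography}

\end{document}
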